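\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Ciso}{C_{\mathrm{iso}}}
\newcommand{\Cmom}{C_{\mathrm{mom}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Generalized Nearest Neighbor Decoding\\ with Structured Gaussian Codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized nearest neighbor decoding processes the channel output and scales the codewords before a minimum distance search. Wang and Zhang showed that with independent Gaussian codewords of power $P$ its best rate is $\E[\log(P/\omega)]$, where $\omega$ is the posterior variance of the input, provided that $0<\omega<P$. This paper lets the Gaussian codewords depend on each other. Over all rotation-invariant ensembles, which include Gaussian superposition codes and all randomly rotated spherical codes with a Gaussian radius, the same expression is shown to be the capacity. No restriction on $\omega$ is needed, and a strong converse holds for every quadratic decoding metric, however it depends on the received block. The converse assumes only finite mutual information, and can fail without it. When rotation invariance is dropped, the decoder achieves a minimum mutual information under moment constraints. This rate is strictly larger except in an explicitly described case, the gain can be arbitrarily large, and no higher rate can be guaranteed from the posterior mean and variance. Both theorems hold for vector inputs.
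\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Minimum distance decoding is used on many channels for which it is not optimal. Wang and Zhang \cite{wang} asked how well it can perform when the receiver may transform both the output and the candidate codewords. Consider a memoryless channel with input $X\in\C$, output $Y$ and receiver channel state information (CSI) $V$, and write $Z=(Y,V)$. Their generalized nearest neighbor decoding rule (GNNDR) is
\begin{equation}\label{gnndr}
\widehat m=\arg\min_m\sum_{i=1}^N\|g(z_i)-f(z_i)x_i(m)\|^2 .
\end{equation}
Let $X\sim\CN(0,P)$, and let $\omega(z)$ be the variance of $X$ given $Z=z$. The main theorem of \cite{wang} concerns the independent and identically distributed (i.i.d.) Gaussian codebook. It states that if $0<\omega(Z)<P$ almost surely, then the largest generalized mutual information (GMI) over all $g$ and $f$ is
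\begin{equation}\label{wz}
\E\left[\log\frac{P}{\omega(Z)}\right].
\end{equation}
Liu, Li, Pang, Wu and Zhang \cite[Thm.~1]{liu} recently treated vector inputs and removed the upper bound on $\omega$. For scalar inputs their optimum can be written as
\begin{equation}\label{iid}
I_{\mathrm{iid}}=\E\left[\log\frac P\omega\right]-\E\left[\left(\frac\omega P-1-\log\frac\omega P\right)1\{\omega>P\}\right].
\end{equation}

Both results optimize the decoder for a single ensemble. Under mismatched decoding this is a real restriction, because dependence among the codewords can raise the achievable rate \cite{somekh15,scarlett16}. So (\ref{wz}) and (\ref{iid}) do not say whether a structured Gaussian codebook can do better, which structure it would need, or how much it would gain. We address these questions here.

\subsection{Rates of the GNNDR with Dependent Codewords}

We keep the decoder (\ref{gnndr}), and we keep every codeword exactly $\CN(0,P\bI)$. Only the joint law of the codewords changes. An ensemble is called \emph{isotropic} if this joint law is invariant under unitary transformations. Write $\mu(z)=\E[X|Z=z]$. For scalar inputs the results are as follows.

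\begin{itemize}
\item \emph{Isotropic ensembles.} The capacity is $\Ciso=\E[\log(P/\omega(Z))]$, with no restriction on $\omega$. It is achieved by the metric $|x-\mu(z)|^2/\omega(z)$. Above $\Ciso$, the error probability tends to one for every isotropic ensemble. This remains true if the decoder minimizes an arbitrary quadratic function of the codeword, whose coefficients depend on the whole received block. The converse requires $I(X;Z)<\infty$. See Theorem~\ref{thm1}.
\item \emph{General ensembles.} The GNNDR achieves $\Cmom=\inf I(\tilde X;Z)$, where the infimum is over all $\tilde X\sim\CN(0,P)$ with conditional mean $\mu(Z)$ and conditional variance $\omega(Z)$. No ensemble and no decoder can guarantee more on all channels with these moments. See Theorem~\ref{thm2}.
\end{itemize}

Let $\gamma=\CN(0,P)$, and let $\tilde\gamma$ be the average over $Z$ of the laws $\CN(\mu(Z),\omega(Z))$. For a channel with finite mutual information, the rates are ordered as
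\begin{equation}
I_{\mathrm{iid}}\le\Ciso\le\Ciso+D(\gamma\|\tilde\gamma)\le\Cmom\le I(X;Z).
\end{equation}
Moreover $\Cmom=\Ciso$ only if $\tilde\gamma=\gamma$. For a phase quantizer with $K$ levels, $\Ciso$ stays below $1.54$ nats while $\Cmom=\log K$.

The main work lies in the converse of Theorem~\ref{thm1}. A quadratic metric is nearly invariant under a large group of rotations. We show that the minimizing codeword of a randomly rotated codebook cannot concentrate on a thin part of an orbit of this group (Proposition~\ref{deloc}). The posterior of the input occupies only a fraction of about $e^{-N(I(X;Z)-\Ciso)}$ of such an orbit. This fraction accounts for the whole loss relative to the mutual information.

\subsection{Related Works}

That the GMI is the exact threshold for \emph{independent} Gaussian codewords goes back to \cite{lapidoth96,lapidoth02}. For additive noise and the plain Euclidean metric, isotropic ensembles are easy to treat, since a random rotation makes the noise spherical; this symmetry underlies \cite{lapidoth96}. It is not available for (\ref{gnndr}), where the weights vary with the output and the errors depend on the input. Converses for arbitrary codebooks \cite{kangarshahi,somekh22} concern finite alphabets and a fixed additive metric, and are not known to be tight in general. The monograph \cite{monograph} surveys the area.

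The GNNDR was extended to multiple antennas in \cite{pang21}, to in-block memory in \cite{liu}, and to general constellations in \cite{pang24}, where the optimal metric is characterized by matching conditional moments. These works use i.i.d.\ codebooks. Kramer \cite{kramer} obtains (\ref{wz}) as the GMI of a reverse channel model. The corresponding metric has a negative weight where $\omega>P$, and is then not of the form (\ref{gnndr}). Pastore, Koch and Fonollosa \cite{pastore} improve Gaussian lower bounds for fading channels by rate splitting with successive decoding.

Our achievability proofs use known techniques. Proposition~\ref{ach} is cost-constrained random coding for the LM rate \cite{csiszar81,hui,ganti,monograph}, arranged so that each codeword is exactly Gaussian. Theorem~\ref{thm2} follows the saddle point principle for convex families of channels \cite{csiszar95,abbe}. The problem defining $\Cmom$ is an entropic transport problem with conditional moment constraints; duality for such problems is studied in \cite{nutz,carlier}, and we prove the version we need. The proof of Proposition~\ref{deloc} adapts Minty's argument for monotone maps \cite{minty} to the unitary group. To our knowledge, that proposition and the converse it yields are new.

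Section~\ref{model} sets up the model. Sections~\ref{isosec} and \ref{gensec} treat isotropic and general ensembles, respectively. Section~\ref{cases} gives three case studies that mark the limits of the theorems, and Section~\ref{concl} concludes.

\section{System Model}\label{model}

The channel is memoryless and used without feedback. Its input is $X\in\C^r$, and its output $Z$, which includes any CSI, takes values in a standard Borel space. The model of \cite{wang} is the case $r=1$. Larger $r$ covers multiple antennas and in-block memory. Rates are in nats per use of the vector channel. We write $\ast$ for conjugate transpose, $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$ for the Frobenius norm.

Let $X\sim\gamma=\CN(0,P\bI_r)$. Let $\nu_z$ be the law of $X$ given $Z=z$, with mean $\mu(z)$ and covariance matrix $\Omega(z)$. Define
\begin{equation}
\Ciso=\E\left[\log\frac{P^r}{\det\Omega(Z)}\right]\in[0,\infty].
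\end{equation}
The expectation exists because the integrand is at least $r-\tr\Omega(Z)/P$. If $I(X;Z)<\infty$, then $\Omega(Z)$ is almost surely nonsingular. Inserting the Gaussian density into $D(\nu_Z\|\gamma)$ and using $\E[\|\mu(Z)\|^2+\tr\Omega(Z)]=rP$ then gives
\begin{equation}\label{gap}
I(X;Z)=\Ciso+\E\big[D\big(\nu_Z\,\|\,\CN(\mu(Z),\Omega(Z))\big)\big].
\end{equation}

At block length $N$ we put $n=rN$ and regard codewords as vectors in $\C^n$. An \emph{ensemble} of rate $R$ is a random codebook $(\bX(1),\dots,\bX(M))$, with $M=\lceil e^{NR}\rceil$, in which every codeword has law $\gamma^N$. The codewords may be dependent in any way. The ensemble is \emph{isotropic} if $(U\bX(1),\dots,U\bX(M))$ has the same joint law for every unitary $n\times n$ matrix $U$. Two families of examples are built from arbitrary unit vectors $c_m$.
\begin{itemize}
\item $\bX(m)=Gc_m$, where $G$ has i.i.d.\ $\CN(0,P)$ entries. This covers the i.i.d.\ codebook, Gaussian superposition codebooks of any depth, and sparse regression codes \cite{joseph}.
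\item $\bX(m)=\rho Uc_m$, where $U$ is Haar distributed and $\rho$ is the norm of an independent $\gamma^N$ vector. This covers every spherical code, presented in a random basis.
\end{itemize}

In the GNNDR (\ref{gnndr}), $g(z)$ is a vector and $f(z)$ is a matrix. More generally, a \emph{quadratic decoder} minimizes
\begin{equation}\label{quad}
q_{\bz}(\bx)=\bx^\ast A(\bz)\bx-2\Re\big(b(\bz)^\ast\bx\big)
\end{equation}
over the codewords. Here $A(\bz)$ is Hermitian, and $A$ and $b$ are arbitrary measurable functions of $\bz=(z_1,\dots,z_N)$. As in \cite{wang}, the metric is fixed before the codebook is drawn. It may depend on the channel, the ensemble and $N$. Ties count as errors. Error probabilities are averaged over the uniform message and the ensemble, and a rate is \emph{achieved} if the error probability tends to zero.

\section{Isotropic Ensembles and Their Capacity}\label{isosec}

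We first give an achievable rate for a fixed metric. We then prove two geometric facts that do not involve the channel, and finally determine the capacity.

\subsection{An Achievable Rate for a Fixed Metric}

\begin{prop}\label{ach}
Let $\psi(x,z)=d(x,z)-a(x)$ and $\Lambda_\psi(z)=\log\int e^{-\psi(x,z)}\gamma(dx)$. Suppose that $d(X,Z)$, $a(X)$ and $\Lambda_\psi(Z)$ are integrable. Then every rate below
\begin{equation}
R(\psi)=-\E[\psi(X,Z)+\Lambda_\psi(Z)]
\end{equation}
is achieved by some sequence of ensembles, with the decoder that minimizes $\sum_id(x_i,z_i)$. If $a(x)=\|x\|^2/P$, the ensembles are isotropic.
\end{prop}

\textit{Proof:} Put $\sigma(\bx)=\lfloor\sum_ia(x_i)\rfloor$ and $p(s)=\gamma^N\{\sigma=s\}$. Draw an integer $s$ from $p$, and then draw the codewords independently from $\gamma^N$ conditioned on $\sigma=s$. Each codeword has law $\gamma^N$. If $a(x)=\|x\|^2/P$, then $\sigma$ is unitarily invariant, so the ensemble is isotropic. By Markov's inequality, $|s|\le N^2$ with probability tending to one. Hence $p(s)\ge N^{-3}$ with probability tending to one.

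Let $\bX$ be the transmitted codeword. A competitor $\bX'$ can cause an error only if $\sum_i\psi(X_i',Z_i)\le\sum_i\psi(X_i,Z_i)+1$. Given $(\bX,\bZ)$, Markov's inequality bounds the probability of this event by
\[
\frac{e}{p(s)}\exp\sum_{i=1}^N\big[\psi(X_i,Z_i)+\Lambda_\psi(Z_i)\big].
\]
The pairs $(X_i,Z_i)$ are i.i.d., so the law of large numbers and the union bound finish the proof. $\square$

\subsection{The Nearest Neighbor in a Randomly Rotated Codebook}

Let $A$ be a Hermitian $n\times n$ matrix, let $b\in\C^n$, and put $q(x)=x^\ast Ax-2\Re(b^\ast x)$. Call an eigenvector of $A$ \emph{heavy} if its eigenvalue lies outside $[-1,1]$. Let $S$ be obtained from $A$ by replacing each eigenvalue $\lambda$ with $1/\max(1,|\lambda|)$. Then $\|S\|\le1$ and $\|SA\|\le1$. Define
\begin{equation}
u(x)=S(Ax-b),\qquad w(x)=Sx .
\end{equation}
A point $x$ of the closed unit ball is \emph{$\kappa$-regular} if $\|\alpha u(x)+\beta w(x)\|\ge\kappa$ for all complex $\alpha,\beta$ with $|\alpha|^2+|\beta|^2=1$. Informally, the gradient of $q$ at such a point is far from radial. The matrix $S$ lets us treat metrics whose weights have any dynamic range.

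\begin{prop}\label{deloc}
Let $0<t\le1/100$, $0<\delta\le1$, $\kappa>0$ and $\epsilon=t\kappa^2\delta^2/16$. Suppose that $\|Sb\|\le4$. Let $\Gamma$ be a closed group of unitary matrices $Q$, each of which fixes $b$, fixes every heavy eigenvector, and satisfies $\|Q^\ast AQ-A\|\le\epsilon$.

Let $c_1,\dots,c_M$ lie in the unit ball, and let $o_1,\dots,o_M$ be real numbers. For unitary $U$, put $\hat x(U)=Uc_m$ if $m$ is the unique minimizer of $q(Uc_m)+o_m$, and leave $\hat x(U)$ undefined otherwise. Let $U$ and $Q$ be Haar distributed on the unitary group and on $\Gamma$, respectively. Then every Borel set $T$ of $\kappa$-regular points satisfies
\begin{equation}\label{delocbound}
\Pr\{\hat x(U)\in T\}\le(7/\delta)^8e^{28tn}\sup_{p\in\C^n}\Pr\{\dist(Qp,T)\le\delta\}.
\end{equation}
\end{prop}

The bound does not depend on the number of codewords or on their separation. If $q$ were exactly $\Gamma$-invariant it would be immediate. The difficulty is that a small change of $q$ can move the minimizer far away. We overcome this by first rotating the codebook slightly in the direction that favors the winning codeword.

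\textit{Proof:} Every $Q\in\Gamma$ commutes with $S$, and $|q(Qx)-q(x)|\le\epsilon$ on the unit ball. On that ball $\|u\|\le5$ and $\|w\|\le1$. So the skew-Hermitian matrix
\[
L(x)=u(x)w(x)^\ast-w(x)u(x)^\ast
\]
satisfies $\|L(x)\|_F\le10$ and $\|L(x)-L(x')\|_F\le12\|x-x'\|$. Write $\langle L,B\rangle=\Re\tr(L^\ast B)$.

\emph{Step 1: An expansion.} Suppose that $\Phi=\bI+SBS$ is unitary. Since $S$ is invertible, $B+B^\ast=-B^\ast S^2B$. For $\|x\|\le1$ we have
\begin{align*}
q(\Phi x)-q(x)&=2\Re(u^\ast Bw)+(Bw)^\ast SAS(Bw),\\
2\Re(u^\ast Bw)&=\langle L(x),B\rangle+\Re\big(u^\ast(B+B^\ast)w\big).
\end{align*}
Therefore
\begin{equation}\label{taylor}
q(\Phi x)-q(x)\le\langle L(x),B\rangle+6\|B\|_F^2 .
\end{equation}

\emph{Step 2: A monotonicity inequality.} Wherever $\hat x(U)$ is defined, put
\[
\Theta(U)=e^{-tSL(\hat x(U))S}\,U .
\]
Suppose that $\Theta(U_2)=Q\Theta(U_1)$ for some $Q\in\Gamma$. Let $m_1,m_2$ be the minimizing indices, and put $x_j=\hat x(U_j)$, $L_1=L(x_1)$, $L_2=Q^\ast L(x_2)Q$ and $\Delta=L_2-L_1$. We claim that
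\begin{equation}\label{minty}
\|\Delta\|_F^2\le4\epsilon/t .
\end{equation}

We have $U_2=Q\Phi U_1$ with $\Phi=e^{tSL_2S}e^{-tSL_1S}$. Differentiating $e^{stSL_2S}e^{-stSL_1S}$ in $s$ shows that $\Phi=\bI+SBS$, where
\[
B=t\int_0^1e^{stL_2S^2}\,\Delta\,e^{-stS^2L_1}\,ds .
\]
Hence $\|B-t\Delta\|_F\le t(e^{20t}-1)\|\Delta\|_F$.

Compare $m_1$ with $m_2$ at $U_1$ and at $U_2$, and add the two inequalities. The offsets cancel, and we obtain
\begin{align*}
q(x_1)+q(x_2)&\le q(\Phi^\ast Q^\ast x_2)+q(Q\Phi x_1)\\
&\le q(Q\Phi^\ast Q^\ast x_2)+q(\Phi x_1)+2\epsilon .
\end{align*}
Apply (\ref{taylor}) to $\Phi$ at $x_1$, and to $Q\Phi^\ast Q^\ast=\bI+S(QB^\ast Q^\ast)S$ at $x_2$. Since $\langle L(x_2),QB^\ast Q^\ast\rangle=-\langle L_2,B\rangle$, this gives
\begin{align*}
0&\le-\langle\Delta,B\rangle+12\|B\|_F^2+2\epsilon\\
&\le-t\big(2-e^{20t}-12te^{40t}\big)\|\Delta\|_F^2+2\epsilon .
\end{align*}
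The bracket exceeds $1/2$ for $t\le1/100$, which proves (\ref{minty}).

If $Q=\bI$, the term $2\epsilon$ is absent. Then $\Delta=0$, so $\Phi=\bI$ and $U_1=U_2$. Thus $\Theta$ is injective.

\emph{Step 3: $\Theta$ loses little volume.} Fix $m$ with $c_m\ne0$; the origin is not regular. Put $\Theta_m(U)=e^{-tSL(Uc_m)S}U$ for all $U$. The map $\Psi(x)=e^{-tSL(x)S}x$ sends the sphere of radius $\|c_m\|$ into itself. Since the exponential is $1$-Lipschitz on skew-Hermitian matrices,
\[
\|\Psi(x)-\Psi(x')\|\ge(1-12t)\|x-x'\| .
\]
The uniform law on this sphere is a normalized $(2n-1)$-dimensional Hausdorff measure. So the law of $\Psi(Uc_m)$ is at most $(1-12t)^{-2n}\le e^{28tn}$ times the uniform law. Given $Uc_m=x$, the matrix $\Theta_m(U)$ is uniform among the unitary matrices that map $c_m$ to $\Psi(x)$. Hence the law of $\Theta_m(U)$ is at most $e^{28tn}$ times Haar measure.

Let $\mathcal E_m$ be the set on which $m$ is the unique minimizer and $Uc_m\in T$. By injectivity, the sets $\Theta(\mathcal E_m)=\Theta_m(\mathcal E_m)$ are Borel and disjoint. Denoting their union by $\mathcal E'$, we get
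\begin{equation}\label{volume}
\Pr\{\hat x(U)\in T\}\le e^{28tn}\Pr\{U\in\mathcal E'\}.
\end{equation}

\emph{Step 4: Averaging over $\Gamma$.} Since $QU$ is Haar distributed,
\[
\Pr\{U\in\mathcal E'\}\le\sup_{U'}\Pr\{QU'\in\mathcal E'\}.
\]
By the invariance of the law of $Q$, it suffices to take $U'\in\mathcal E'$, say $U'=\Theta(U_1)$. Put $x_1=\hat x(U_1)$. Let $\mathcal V$ be the span of $u(x_1)$ and $w(x_1)$, and let $\Pi$ be the projection onto $\mathcal V^\perp$. Then $\Pi L(x_1)=0$.

Suppose that $QU'=\Theta(U_2)$ with $x_2=\hat x(U_2)\in T$. Put $u'=Q^\ast u(x_2)$ and $w'=Q^\ast w(x_2)$. In the notation of Step 2,
\[
\Pi\Delta=\Pi L_2=[\,\Pi u',\ \Pi w'\,]\,[\,w',\ -u'\,]^\ast .
\]
Regularity of $x_2$ says that both singular values of $[w',-u']$ are at least $\kappa$. So (\ref{minty}) gives
\[
\|\Pi u'\|^2+\|\Pi w'\|^2\le\frac{4\epsilon}{t\kappa^2}=\frac{\delta^2}{4}.
\]
Let $\Pi_h$ be the projection onto the span of the heavy eigenvectors. The definitions of $u$ and $w$, and the fact that $Q$ fixes this span pointwise, give
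\[
Q^\ast x_2=(\bI-\Pi_h)w'+\sgn(A)\Pi_h(u'+Sb).
\]
Hence $Q^\ast x_2$ lies within $\delta/2$ of the affine space
\[
(\bI-\Pi_h)\mathcal V+\sgn(A)\Pi_h\mathcal V+\sgn(A)\Pi_hSb .
\]
This space has real dimension at most $8$ and does not depend on $Q$. Its points of norm at most $3/2$ have a $\delta/2$-net of size at most $(7/\delta)^8$. Thus $QU'\in\mathcal E'$ implies that $\dist(Qp,T)\le\delta$ for some $p$ in the net. The union bound and (\ref{volume}) prove (\ref{delocbound}). $\square$

The next proposition shows that a generic quadratic function can be normalized so that nearly all points are regular.

\begin{prop}\label{normal}
Let $0<\theta\le1/3$ and $E_0>0$. There is $\kappa>0$ such that the following holds for all $n$ beyond a threshold depending only on $\theta$ and $E_0$. Every function $x^\ast A_0x-2\Re(b_0^\ast x)$, with $A_0$ Hermitian and having distinct eigenvalues, can be written as
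\[
\tau\big(x^\ast Ax-2\Re(b^\ast x)\big)+\lambda_0\|x\|^2,\qquad\tau>0,\ \lambda_0\in\mathbb R,
\]
in such a way that:
\begin{enumerate}
\item at most $\theta n$ eigenvalues of $A$ lie outside $[-1,1]$, and $\|Sb\|\le4$;
\item a $\CN(0,\bI_n/(2n))$ vector is a point of the unit ball that is not $\kappa$-regular with probability at most $e^{-E_0n}$.
\end{enumerate}
\end{prop}

\textit{Proof:} Put $k=\lfloor\theta n\rfloor$ and $\ell=\lceil k/2\rceil$, so that $\ell\ge\theta n/3$ for large $n$. Let $\lambda_0$ be a median eigenvalue of $A_0$, and put $A=(A_0-\lambda_0\bI)/\tau$ and $b=b_0/\tau$. Take the least $\tau$ for which 1) holds. It exists and is positive, because the eigenvalues are distinct and $\|Sb\|$ is continuous in $\tau$ and decreases to zero. By minimality, either $\|Sb\|=4$, or at least $k$ eigenvalues of $A$ have modulus at least $1$.

Fix $(\alpha,\beta)$ with $|\alpha|^2+|\beta|^2=1$. Then $\alpha u(x)+\beta w(x)=S(\alpha A+\beta\bI)x-\alpha Sb$. The matrix $S(\alpha A+\beta\bI)$ is diagonal in the eigenbasis of $A$, with entries
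\[
y(\lambda)=\frac{\alpha\lambda+\beta}{\max(1,|\lambda|)},\qquad|y(\lambda)|\le\sqrt2 .
\]
We claim that either $\|\alpha u+\beta w\|\ge1/2$ on the whole unit ball, or at least $\ell$ of these entries have modulus at least $1/4$. There are three cases.
\begin{itemize}
\item If $|\alpha|\le1/2$, then $|y(\lambda)|\ge(\sqrt3-1)/2$ for each of the at least $n-k$ eigenvalues in $[-1,1]$.
\item If $|\alpha|>1/2$ and $\|Sb\|=4$, then $\|\alpha u+\beta w\|\ge2-\sqrt2$ on the unit ball.
\item Otherwise $|\alpha|>1/2$, and there are at least $\ell$ eigenvalues $\lambda$ of the same sign with $|\lambda|\ge1$. By the choice of $\lambda_0$, there are at least $n/2-k\ge k/2$ eigenvalues $\lambda'\in[-1,1]$ with $\lambda\lambda'\le0$. For every such pair,
\[
|y(\lambda)|+|y(\lambda')|\ge\left|\alpha+\frac\beta\lambda-\frac{\alpha\lambda'+\beta}{\lambda}\right|=|\alpha|\left(1-\frac{\lambda'}\lambda\right)>\frac12 .
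\]
So $|y|\ge1/4$ throughout one of the two groups.
\end{itemize}

Let $\kappa<1/4$, and take a $\kappa/6$-net of the unit sphere of $\C^2$, of size $c(\kappa)$. If a point of the unit ball is not $\kappa$-regular, then $\|\alpha u+\beta w\|<2\kappa$ for some $(\alpha,\beta)$ in the net. By the claim, $\ell$ fixed coordinates of the point then lie in a fixed ball of radius $8\kappa$ in $\C^\ell$. The probability in 2) is therefore at most
\[
c(\kappa)\frac{(128\kappa^2n)^\ell}{\ell!}\le c(\kappa)\left(\frac{384e\kappa^2}{\theta}\right)^{\ell}.
\]
Choose $\kappa$ so that $384e\kappa^2/\theta\le e^{-3(E_0+1)/\theta}$. The bound is then at most $c(\kappa)e^{-(E_0+1)n}$. $\square$

\subsection{Capacity of the GNNDR}

\begin{thm}\label{thm1}
Consider any channel as in Section~\ref{model}.
\begin{enumerate}
\item Every rate below $\Ciso$ is achieved by isotropic ensembles and a GNNDR. If $\Ciso<\infty$, one may use
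\begin{equation}\label{rule}
\widehat m=\arg\min_m\sum_{i=1}^N\big\|\Omega(z_i)^{-1/2}\big(\mu(z_i)-x_i(m)\big)\big\|^2 .
\end{equation}
\item If $I(X;Z)<\infty$ and $R>\Ciso$, then for every sequence of isotropic ensembles of rate $R$ and every sequence of quadratic decoders, the error probability tends to one.
\end{enumerate}
\end{thm}

\textit{Proof:} For part 1), put $\Omega_s=\Omega+s\bI$ with $s>0$. Apply Proposition~\ref{ach} with $a(x)=\|x\|^2/P$ and $d(x,z)=\|\Omega_s(z)^{-1/2}(\mu(z)-x)\|^2$. Then $\Lambda_\psi=\log(\det\Omega_s/P^r)$ and $\E[d(X,Z)]\le r=\E[a(X)]$. So $R(\psi)\ge\E[\log(P^r/\det\Omega_s(Z))]$, which increases to $\Ciso$ as $s\downarrow0$. If $\Ciso<\infty$, the same calculation works with $s=0$.

For part 2), rescale so that $P=1$, and write $I=I(X;Z)$. Let $\imath(x,z)=\log(d\nu_z/d\gamma)(x)$. For sequences, put $\imath(\bx,\bz)=\sum_i\imath(x_i,z_i)$ and $\nu_{\bz}=\prod_i\nu_{z_i}$. The covariance matrix of $\nu_{\bz}$ is the block diagonal matrix $\Omega_{\bz}$ with blocks $\Omega(z_i)$. Fix $\eta\in(0,1/4]$ with $9r\eta<R-\Ciso$.

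\emph{Step 1: Change of measure.} Every codeword has law $\gamma^N$. Hence $\bZ$ has law $P_Z^N$, and the probability of correct decoding is $\E[P_c(\bZ,q_{\bZ})]$, where
\[
P_c(\bz,q)=\frac1M\sum_m\E\big[e^{\imath(\bX(m),\bz)}1\{m\text{ uniquely minimizes }q(\bX(m))\}\big].
\]
The last expectation is over the codebook alone. Let $\hat\bX_q$ be the minimizing codeword, when the minimizing index is unique. For every Borel set $T$ on which $\imath(\cdot,\bz)\le N(I+\eta)$,
\begin{equation}\label{change}
P_c(\bz,q)\le\nu_{\bz}(T^c)+e^{N(I+\eta-R)}\Pr\{\hat\bX_q\in T\}.
\end{equation}
We will show that $P_c(\bz,q)\to0$ uniformly over all quadratic $q$ and all $\bz$ in a set whose probability tends to one. A unique minimizer survives a small perturbation of $q$. By Fatou's lemma, it therefore suffices to treat $q$ whose matrix has distinct eigenvalues.

\emph{Step 2: A test function and the constants.} There is a bounded measurable function $\varphi(x,z)$, Lipschitz in $x$ with a constant $\ell_0$ independent of $z$, such that
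\begin{equation}\label{test}
\int e^{\varphi(x,z)}\gamma(dx)=1\quad\text{for all }z,\qquad\E[\varphi(X,Z)]>I-\eta .
\end{equation}
To construct it, clip $\imath$ to $[-J,J]$ to obtain $\imath_J$. Convolve $\imath_J$ in $x$ with a smooth, compactly supported probability kernel, and subtract the function of $z$ that enforces the normalization. As the kernel shrinks, the convolution tends to $\imath_J$ almost everywhere for $\gamma\times P_Z$, and hence for the law of $(X,Z)$. By bounded convergence, $\E[\varphi]$ tends to a limit that is at least $\E[\imath_J]-\log(1+e^{-J})$. This tends to $I$ as $J\to\infty$. We write $\varphi(\bx,\bz)=\sum_i\varphi(x_i,z_i)$, which is $\ell_0\sqrt N$-Lipschitz in $\bx$.

Choose first $\delta$ and then $\theta$ in $(0,\eta/4]$ so that
\begin{equation}\label{const}
8\delta\ell_0\sqrt r\le\eta,\qquad\big(\sqrt{1+\eta}+8\delta\big)^2\le1+2\eta,\qquad2\theta\log\frac1{\theta\delta^2}\le\eta .
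\end{equation}
Take $\kappa$ from Proposition~\ref{normal} with $E_0=I+2$. Put $t=\eta/28$, $\epsilon=t\kappa^2\delta^2/16$ and $K=\lceil2/\epsilon\rceil$. None of these depends on $N$, $\bz$ or $q$.

Let $T_0(\bz)$ be the set of $\bx$ with
\[
\|\bx\|^2\le(1+\eta)n,\qquad\imath(\bx,\bz)\le N(I+\eta),\qquad\varphi(\bx,\bz)\ge N(I-\eta).
\]
Let $\bX$ and $\bX'$ be conditionally independent with law $\nu_{\bZ}$. Their components are unconditionally Gaussian, so a fourth moment bound gives $\E[\max_i\|X_i-X_i'\|^2]=O(\sqrt N)$. By the law of large numbers and Markov's inequality, there is a sequence $\zeta_N\to0$ such that, with probability tending to one, $\bZ$ takes a value $\bz$ satisfying
\begin{equation}\label{good}
\begin{aligned}
&\nu_{\bz}(T_0(\bz)^c)\le\zeta_N,&&\E[\|\bX\|^2\,|\,\bz]\le2n,\\
&\log\det\Omega_{\bz}\ge-N(\Ciso+\eta),&\quad&\E[\max\nolimits_i\|X_i-X_i'\|^2\,|\,\bz]\le N^{3/4}.
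\end{aligned}
\end{equation}
From now on fix such a $\bz$, and fix $q$.

\emph{Step 3: The group and the typical set.} Apply Proposition~\ref{normal} to $x\mapsto q(\sqrt{2n}\,x)$, obtaining $A$, $b$, $\tau$ and $\lambda_0$. Partition $[-1,1]$ into $K$ intervals of length at most $\epsilon$. For each interval, consider the vectors of the corresponding spectral subspace of $A$ that are orthogonal to $b$. Of these subspaces, keep those of dimension at least $\sqrt n$, and call them $\mathcal H_j$, $j\ge1$. Let $\mathcal H_0$ be the orthogonal complement of their sum. Write $n_j$ for the dimension of $\mathcal H_j$ and $\Pi_j$ for the projection onto it. For large $N$,
\[
n_0\le\theta n+K+K\sqrt n\le2\theta n .
\]
Let $\Gamma$ be the product of the unitary groups of the $\mathcal H_j$, $j\ge1$, acting trivially on $\mathcal H_0$. Its elements fix $b$ and the heavy eigenvectors. They preserve each of the $K$ spectral subspaces, on which $A$ is within $\epsilon/2$ of a scalar. So $\Gamma$ satisfies the hypotheses of Proposition~\ref{deloc}.

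Put $s_j^2=\E[\|\Pi_j\bX\|^2\,|\,\bz]$. Let $T$ be the set of $\bx\in T_0(\bz)$ such that $\bx/\sqrt{2n}$ is $\kappa$-regular and
\begin{equation}\label{radii}
\sum_{j\ge1}\big(\|\Pi_j\bx\|-s_j\big)^2\le\delta^2n .
\end{equation}
On $T_0(\bz)$ the density of $\nu_{\bz}$ with respect to $\gamma^N$ is at most $e^{N(I+1)}$. By Proposition~\ref{normal}, the irregular points of $T_0(\bz)$ thus have posterior probability at most $e^{-N}$.

For (\ref{radii}) we use the Efron--Stein inequality \cite[Thm.~3.1]{blm}. For independent components it states that $\mathrm{var}\,F\le\sum_i\E[(F(\bX)-F(\bX^{(i)}))_+^2]$, where $\bX^{(i)}$ has $X_i$ replaced by $X_i'$. The function $F(\bx)=\|\Pi_j\bx\|$ is convex, and has a subgradient $v$ at $\bX$ with $\|v\|\le1$. So $F(\bX)-F(\bX^{(i)})\le\|v_i\|\,\|X_i-X_i'\|$, and (\ref{good}) gives $\mathrm{var}\,F\le N^{3/4}$ under $\nu_{\bz}$. Also $\E[(F-s_j)^2]=2s_j(s_j-\E[F])\le2\,\mathrm{var}\,F$. Altogether,
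\begin{equation}\label{typical}
\nu_{\bz}(T^c)\le\zeta_N+e^{-N}+\frac{2KN^{3/4}}{\delta^2n}.
\end{equation}

\emph{Step 4: An orbit is rarely close to $T$.} We show that, for large $N$ and every $p\in\C^n$,
\begin{equation}\label{orbit}
\Pr\{\dist(Qp,T)\le\delta\sqrt{2n}\}\le2\exp\big(7\eta n-N(I-\Ciso)\big),
\end{equation}
where $Q$ is Haar distributed on $\Gamma$. We may assume that the event is nonempty. Since $\|\Pi_jQp\|=\|\Pi_jp\|$, (\ref{radii}) then yields
\begin{equation}\label{pradii}
\sum_{j\ge1}\big(\|\Pi_jp\|-s_j\big)^2\le(1+\sqrt2)^2\delta^2n .
\end{equation}

We couple $Qp$ with a Gaussian vector. Put $\sigma_0=\delta$ and $\sigma_j^2=s_j^2/n_j+\delta^2$ for $j\ge1$. With $\xi\sim\CN(0,\bI_n)$, define
\[
p'=\Pi_0p+\sum_{j\ge1}\|\Pi_jp\|\frac{\Pi_j\xi}{\|\Pi_j\xi\|},\qquad\tilde\bx=\Pi_0p+\sum_{j\ge0}\sigma_j\Pi_j\xi .
\]
Then $p'$ has the law of $Qp$. It is independent of the event
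\[
\mathcal R=\Big\{\|\Pi_0\xi\|^2\le n,\ \ \big|\|\Pi_j\xi\|-\sqrt{n_j}\big|\le\delta\sqrt{n_j}\ \text{ for all }j\ge1\Big\}.
\]
By the inequalities of Markov and Chebyshev, $\Pr(\mathcal R)\ge1-2\theta-K/(\delta^2\sqrt n)\ge1/2$ for large $N$.

We have $\sum_{j\ge1}\sigma_j^2n_j\le3n$ and $\sum_{j\ge1}(\sigma_j\sqrt{n_j}-s_j)^2\le\delta^2n$. On $\mathcal R$, these bounds, (\ref{pradii}) and the triangle inequality give
\[
\|\tilde\bx-p'\|\le\big(1+\sqrt3+1+(1+\sqrt2)\big)\delta\sqrt n .
\]
If also $\dist(p',T)\le\delta\sqrt{2n}$, then $\dist(\tilde\bx,T)\le8\delta\sqrt n$. By (\ref{const}), $\tilde\bx$ then belongs to
\[
\mathcal B=\{\bx:\ \|\bx\|^2\le(1+2\eta)n,\ \ \varphi(\bx,\bz)\ge N(I-2\eta)\}.
\]
By (\ref{test}) and Markov's inequality, $\gamma^N(\mathcal B)\le e^{-N(I-2\eta)}$. So the Lebesgue volume of $\mathcal B$ is at most $\pi^ne^{(1+2\eta)n-N(I-2\eta)}$.

On $\mathcal R$ we have $\|\xi\|^2\ge(1-\delta)^2(n-n_0)\ge(1-\eta)n$. At the corresponding points, the density of $\tilde\bx$ is at most $\pi^{-n}e^{-(1-\eta)n}/\prod_{j\ge0}\sigma_j^{2n_j}$. Thus the left side of (\ref{orbit}) is at most
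\begin{equation}\label{almost}
2\,e^{3\eta n-N(I-2\eta)}\Big/\prod_{j\ge0}\sigma_j^{2n_j}.
\end{equation}

The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks (Fischer's inequality). Together with the inequality of arithmetic and geometric means, this gives
\[
\det\Omega_{\bz}\le\prod_{j\ge0}\left(\frac{\tr(\Pi_j\Omega_{\bz})}{n_j}\right)^{n_j}\le\left(\frac{2n}{n_0\delta^2}\right)^{n_0}\prod_{j\ge0}\sigma_j^{2n_j}\le e^{\eta n}\prod_{j\ge0}\sigma_j^{2n_j}.
\]
Here we used $\tr(\Pi_j\Omega_{\bz})\le s_j^2$, $\tr\Omega_{\bz}\le2n$, $n_0\le2\theta n$ and (\ref{const}); the factor for $j=0$ is $1$ if $n_0=0$. Combining this with (\ref{good}) and (\ref{almost}) proves (\ref{orbit}).

\emph{Step 5: Conclusion.} By isotropy, the codebook has the law of $(\sqrt{2n}\,Uc_m)_m$, where the $c_m$ are random and $U$ is Haar distributed and independent of them. Condition on the $c_m$, and delete those with $\|c_m\|>1$. A unique minimizer that lies in $T$ is not deleted, and it remains the unique minimizer. Apply Proposition~\ref{deloc} to $T/\sqrt{2n}$ with $o_m=\lambda_0\|c_m\|^2/\tau$. With (\ref{orbit}), it yields
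\[
\Pr\{\hat\bX_q\in T\}\le2(7/\delta)^8\exp\big(8\eta n-N(I-\Ciso)\big).
\]
Substituting into (\ref{change}), we obtain
\[
P_c(\bz,q)\le\nu_{\bz}(T^c)+2(7/\delta)^8e^{-N(R-\Ciso-9r\eta)} .
\]
By (\ref{typical}) and the choice of $\eta$, the right side tends to zero uniformly in $q$ and in all $\bz$ satisfying (\ref{good}). $\square$

Under the hypothesis $0<\omega<P$ of \cite{wang}, and with finite mutual information, Theorem~\ref{thm1} shows that the i.i.d.\ codebook is optimal among all isotropic ensembles. In particular, a Gaussian superposition codebook brings no gain under a single nearest neighbor search. The gains of rate splitting \cite{pastore} depend on recomputing the metric after each decoded layer. When $\omega>P$ with positive probability, part 1) strictly exceeds the i.i.d.\ optimum (\ref{iid}). This happens, for example, whenever $\mu=0$ and $\omega$ is not constant, as in noncoherent Rayleigh fading.

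\section{GNNDR with General Ensembles}\label{gensec}

We now drop isotropy. Call a pair $(\tilde X,Z)$ \emph{admissible} if $\tilde X\sim\gamma$, $Z\sim P_Z$, and the conditional mean and covariance of $\tilde X$ given $Z$ are $\mu(Z)$ and $\Omega(Z)$. The true pair $(X,Z)$ is admissible. Each admissible pair defines a channel from $\tilde X$ to $Z$. Define
\begin{equation}
\Cmom=\inf_{(\tilde X,Z)\text{ admissible}}I(\tilde X;Z),\qquad\tilde\gamma=\int\CN(\mu(z),\Omega(z))\,P_Z(dz).
\end{equation}

\begin{thm}\label{thm2}
Consider any channel as in Section~\ref{model}.
\begin{enumerate}
\item For every $R<\Cmom$, there are a GNNDR and a sequence of ensembles that achieve rate $R$ on every admissible channel, and in particular on the true one.
\item For every $R>\Cmom$, there is an admissible channel on which the error probability tends to one for all ensembles of rate $R$ and all decoders.
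\item $\Cmom\ge\Ciso+D(\gamma\|\tilde\gamma)$. If $\Ciso<\infty$, then $\Cmom=\Ciso$ if and only if $\tilde\gamma=\gamma$.
\end{enumerate}
\end{thm}

\textit{Proof:} For part 1), let $\mathcal D$ consist of the zero function and all functions
\[
d(x,z)=x^\ast A(z)x-2\Re(b(z)^\ast x),
\]
where $A$ and $b$ are bounded and measurable, and $A$ is uniformly positive definite. Such a $d$ defines the GNNDR with $f=A^{1/2}$ and $g=A^{-1/2}b$. Let $\mathcal F$ be the convex cone of functions $\psi=d-a$, with $d\in\mathcal D$ and $a$ bounded and measurable. Each $\psi\in\mathcal F$ is bounded below and satisfies the hypotheses of Proposition~\ref{ach}. The value $R(\psi)$ is the same for all admissible channels, and the construction in that proposition depends only on $\psi$. So it suffices to show that $\sup_{\mathcal F}R(\psi)\ge\Cmom$.

Let $\mathcal P$ be the set of probability densities $\rho$ with respect to $\gamma\times P_Z$ that have $Z$-marginal $P_Z$ and satisfy $H(\rho)=\int\rho\log\rho<\infty$. Finiteness of $H(\rho)$ implies that $\E_\rho[\|x\|^2]<\infty$, because $e^{\|x\|^2/(2P)}$ is $\gamma$-integrable. Put
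\[
J(\rho,\psi)=H(\rho)+\E_\rho[\psi]-\E[\psi(X,Z)].
\]
Then $J(\rho,\psi)-R(\psi)$ is the relative entropy of $\rho$ with respect to $e^{-\psi-\Lambda_\psi}\in\mathcal P$. Hence $\min_\rho J(\rho,\psi)=R(\psi)$.

Let $R_1$ be any real number larger than $\sup_{\mathcal F}R(\psi)$, and put $\mathcal P_\psi=\{\rho\in\mathcal P:J(\rho,\psi)\le R_1\}$. These sets have the finite intersection property. Indeed, given $\psi_1,\dots,\psi_k$, the set
\[
\{y\in\mathbb R^k:\ \text{some }\rho\in\mathcal P\text{ has }J(\rho,\psi_j)\le y_j\text{ for all }j\}
\]
is convex, nonempty and closed under increasing $y$. If it missed $(R_1,\dots,R_1)$, a separating hyperplane would give convex weights $\lambda_j$ with $J(\rho,\sum_j\lambda_j\psi_j)\ge R_1$ for all $\rho$. That would contradict the choice of $R_1$.

Each $\mathcal P_\psi$ is convex, and is closed in $L^1$ by Fatou's lemma, so it is weakly closed. The set $\mathcal P_0$ is uniformly integrable, and hence weakly compact by the Dunford--Pettis theorem. So some $\rho$ belongs to every $\mathcal P_\psi$. Taking $\psi=0$ gives $H(\rho)\le R_1$. Since $\mathcal F$ is a cone, we also get
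\[
\E_\rho[\psi]\le\E[\psi(X,Z)]\quad\text{for all }\psi\in\mathcal F .
\]
The choices $\psi=\pm a$ show that the $x$-marginal of $\rho$ is $\gamma$. Next let $A_1(z)$ be bounded and Hermitian, and let $b_1(z)$ be bounded. For large $\lambda$, both functions
\[
\lambda\|x\|^2\pm\big(x^\ast A_1(z)x-2\Re(b_1(z)^\ast x)\big)
\]
lie in $\mathcal D$. The term $\lambda\|x\|^2$ has the same mean under both laws, and therefore so does the bracket. Thus $\rho$ has conditional mean $\mu$ and conditional covariance $\Omega$. It is admissible, and its mutual information is $H(\rho)$. Hence $\Cmom\le R_1$, which proves part 1).

For part 2), choose an admissible pair with $\tilde I=I(\tilde X;Z)<R$, and let $0<\eta<R-\tilde I$. The change of measure leading to (\ref{change}) applies to any decoder. It bounds the probability of correct decoding by the probability that the information density exceeds $N(\tilde I+\eta)$, plus $e^{N(\tilde I+\eta-R)}$. Both terms tend to zero.

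For part 3), apply (\ref{gap}) to any admissible pair with finite mutual information. By the joint convexity of relative entropy,
\[
I(\tilde X;Z)=\Ciso+\E\big[D\big(P_{\tilde X|Z}\,\|\,\CN(\mu(Z),\Omega(Z))\big)\big]\ge\Ciso+D(\gamma\|\tilde\gamma).
\]
If $\tilde\gamma=\gamma$, then drawing $\tilde X$ from $\CN(\mu(Z),\Omega(Z))$ gives an admissible pair whose mutual information is $\Ciso$. $\square$

The exceptional case $\tilde\gamma=\gamma$ is restrictive. Take $r=1$ and $0<\Ciso<\infty$. If $\omega>P$ with positive probability, then $\tilde\gamma$ has heavier tails than $\gamma$. If the output alphabet is finite, then $\tilde\gamma\ne\gamma$ because distinct Gaussian densities are linearly independent. In both situations the GNNDR strictly exceeds the rate (\ref{wz}).

\section{Case Studies}\label{cases}

We take $r=1$ throughout this section.

\subsection{Channels with Phase Quantization}

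Let $Z$ be the $K$-th root of unity nearest to $X$, where $K\ge2$. Then $I(X;Z)=\log K$, and
\[
\mu(Z)=\frac{\sqrt{\pi P}}2\cdot\frac{\sin(\pi/K)}{\pi/K}\,Z,\qquad\omega=P-|\mu|^2\ge P\left(1-\frac\pi4\right).
\]
By Theorem~\ref{thm1}, no isotropic ensemble with a quadratic decoder achieves more than $\log\frac4{4-\pi}<1.54$ nats, however large $K$ is.

On the other hand, every admissible pair satisfies
\[
\E[\Re(Z^\ast\tilde X)]=\E[\Re(Z^\ast X)]=\E\Big[\max_{\zeta^K=1}\Re(\zeta^\ast X)\Big]=\E\Big[\max_{\zeta^K=1}\Re(\zeta^\ast\tilde X)\Big].
\]
So $Z$ is almost surely the root nearest to $\tilde X$, and $\Cmom=\log K$. By Theorem~\ref{thm2}, the GNNDR attains the full mutual information with Gaussian codewords, and its gain over (\ref{wz}) is unbounded in $K$. The case $K=4$ is, up to a rotation, noiseless one-bit quantization of the real and imaginary parts. There the rate rises from $\log\frac\pi{\pi-2}\approx1.012$ to $\log4\approx1.386$ nats.

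\subsection{A Channel with Infinite Mutual Information}

The hypothesis $I(X;Z)<\infty$ cannot be removed from the converse of Theorem~\ref{thm1}. Let $Z=X/|X|$, so that $\Ciso=\log\frac4{4-\pi}$ is finite. Draw $\mathbf G\sim\gamma^N$, and put $\bX(m)=e^{2\pi\jmath m/M}\mathbf G$. This ensemble is isotropic. If message $m$ is sent, then
\[
\sum_i|Z_i-X_i(m')|^2=N+\|\mathbf G\|^2-2\cos\frac{2\pi(m-m')}M\sum_i|G_i| .
\]
The unique minimizer is $m'=m$. So ordinary nearest neighbor decoding makes no error at any rate.

\subsection{A Channel with Uninformative Moments}

Part 2) of Theorem~\ref{thm2} is a worst-case statement, and it cannot be strengthened to hold for each channel. Let $Z=\sgn\Re(X^3)$. By symmetry $\mu=0$ and $\omega=P$. An independent pair is therefore admissible, and $\Cmom=0$.

The set $\mathcal A=\{x:\Re(x^3)\Re(x)>0\}$ is symmetric about the origin, and $\gamma(\mathcal A)=1/3$. Draw $\mathbf G\sim\gamma^N$. Where $G_i\notin\mathcal A$, put $X_i(m)=G_i$ for all $m$. Where $G_i\in\mathcal A$, put $X_i(m)=\pm G_i$ with independent fair signs. Each codeword has law $\gamma^N$. Under the metric $|z-x|^2$, each wrong sign increases the distance by $4|\Re G_i|>0$. An error therefore requires a competitor that agrees with the transmitted codeword in all of its roughly $N/3$ signs. Hence every rate below $\frac13\log2$ is achieved.

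\section{Conclusion}\label{concl}

We have determined the limits of generalized nearest neighbor decoding with dependent Gaussian codewords in two settings. Over isotropic ensembles, the expression of Wang and Zhang is the capacity of every channel with finite mutual information. It holds for all values of the posterior variance, and neither code structure nor a more general quadratic metric can improve it. Over general ensembles the same decoder achieves $\Cmom$, which can be arbitrarily larger and is the best rate that the posterior mean and covariance can guarantee.

We have not determined the capacity of the GNNDR over all ensembles for each individual channel. It lies between $\Cmom$ and $I(X;Z)$, and the last case study shows that it can exceed $\Cmom$. Finding it is a mismatch capacity problem, and remains open. The second-order behavior of isotropic ensembles is also open, since our converse loses a factor $e^{o(N)}$.

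\begin{thebibliography}{99}

\bibitem{wang} Y.~Wang and W.~Zhang, ``Generalized nearest neighbor decoding,'' \emph{IEEE Trans. Inform. Theory}, 68(9), 2022; arXiv:2010.06791.

\bibitem{liu} Y.~Liu, X.~Li, S.~Pang, H.~Wu, and W.~Zhang, ``Vectorized generalized nearest neighbor decoding for in-block memory channel,'' arXiv:2605.15950, 2026.

\bibitem{somekh15} A.~Somekh-Baruch, ``On achievable rates and error exponents for channels with mismatched decoding,'' \emph{IEEE Trans. Inform. Theory}, 61(2), 2015.

\bibitem{scarlett16} J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Multiuser random coding techniques for mismatched decoding,'' \emph{IEEE Trans. Inform. Theory}, 62(7), 2016.

\bibitem{lapidoth96} A.~Lapidoth, ``Nearest neighbor decoding for additive non-Gaussian noise channels,'' \emph{IEEE Trans. Inform. Theory}, 42(5), 1996.

\bibitem{lapidoth02} A.~Lapidoth and S.~Shamai (Shitz), ``Fading channels: how perfect need `perfect side information' be?'' \emph{IEEE Trans. Inform. Theory}, 48(5), 2002.

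\bibitem{kangarshahi} E.~Asadi Kangarshahi and A.~Guill\'en i F\`abregas, ``A single-letter upper bound to the mismatch capacity,'' \emph{IEEE Trans. Inform. Theory}, 67(4), 2021.

\bibitem{somekh22} A.~Somekh-Baruch, ``A single-letter upper bound on the mismatch capacity via multicast transmission,'' \emph{IEEE Trans. Inform. Theory}, 68(5), 2022.

\bibitem{monograph} J.~Scarlett, A.~Guill\'en i F\`abregas, A.~Somekh-Baruch, and A.~Martinez, ``Information-theoretic foundations of mismatched decoding,'' \emph{Found. Trends Commun. Inform. Theory}, 17(2--3), 2020.

\bibitem{pang21} S.~Pang and W.~Zhang, ``Generalized nearest neighbor decoding for MIMO channels with imperfect channel state information,'' in \emph{Proc. IEEE Inform. Theory Workshop}, 2021; arXiv:2105.07212.

\bibitem{pang24} S.~Pang and W.~Zhang, ``Generalized nearest neighbor decoding: general input constellation and a case study of interference suppression,'' arXiv:2409.08826, 2024.

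\bibitem{kramer} G.~Kramer, ``Information rates for channels with fading, side information and adaptive codewords,'' \emph{Entropy}, 25(5), 2023; arXiv:2302.02903.

\bibitem{pastore} A.~Pastore, T.~Koch, and J.~R.~Fonollosa, ``A rate-splitting approach to fading channels with imperfect channel-state information,'' \emph{IEEE Trans. Inform. Theory}, 60(7), 2014.

\bibitem{csiszar81} I.~Csisz\'ar and J.~K\"orner, ``Graph decomposition: a new key to coding theorems,'' \emph{IEEE Trans. Inform. Theory}, 27(1), 1981.

\bibitem{hui} J.~Y.~N.~Hui, ``Fundamental issues of multiple accessing,'' Ph.D. dissertation, MIT, 1983.

\bibitem{ganti} A.~Ganti, A.~Lapidoth, and \.I.~E.~Telatar, ``Mismatched decoding revisited: general alphabets, channels with memory, and the wide-band limit,'' \emph{IEEE Trans. Inform. Theory}, 46(7), 2000.

\bibitem{csiszar95} I.~Csisz\'ar and P.~Narayan, ``Channel capacity for a given decoding metric,'' \emph{IEEE Trans. Inform. Theory}, 41(1), 1995.

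\bibitem{abbe} E.~Abbe and L.~Zheng, ``Linear universal decoding for compound channels,'' \emph{IEEE Trans. Inform. Theory}, 56(12), 2010.

\bibitem{nutz} M.~Nutz and J.~Wiesel, ``On the martingale Schr\"odinger bridge between two distributions,'' arXiv:2401.05209, 2024.

\bibitem{carlier} G.~Carlier, H.~Malamut, and M.~Sylvestre, ``Weak optimal transport with moment constraints: constraint qualification, dual attainment and entropic regularization,'' arXiv:2511.16211, 2025.

\bibitem{minty} G.~J.~Minty, ``Monotone (nonlinear) operators in Hilbert space,'' \emph{Duke Math. J.}, 29(3), 1962.

\bibitem{joseph} A.~Joseph and A.~R.~Barron, ``Least squares superposition codes of moderate dictionary size are reliable at rates up to capacity,'' \emph{IEEE Trans. Inform. Theory}, 58(5), 2012.

\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford Univ. Press, 2013.

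\end{thebibliography}
\end{document}
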